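\documentclass[11pt]{article}

\title{Unsmoothed Microcanonical Statistics of a Quantized Schwarzschild
Black Hole in a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\def\d{\partial}\def\eps{\varepsilon}\def\OO{{\rm O}}\def\oo{{\rm o}}
\def\re{{\rm Re}\,}\def\Ex{{\bf E}}\def\Pb{{\bf P}}

\vskip 1cm {\bf Abstract:} It is proved that the exact number of states of a
Schwarzschild black hole with square root spectrum, enclosed with free quantum
radiation, is asymptotic to a real Laplace integral of the imaginary part of
the canonical partition function. For generic mode frequencies the relative
error is exponentially small, and so is the deviation of the microcanonical
temperature from the mean Hawking temperature. The best possible exponent for
the number of states is determined.

\vskip 1cm In 1997 G.Scharf [1] treated the Bekenstein-Mukhanov spectrum [2] as
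a microcanonical ensemble and found Hawking's temperature and the area law with
corrections of order $e^{-S}$, where $S$ is the black hole entropy. Shortly
before, H.A.Kastrup [3] had obtained this thermodynamics from the imaginary part
of an analytically continued canonical partition function. Hawking had given a
formal reason for such imaginary parts, by rotating the contour of the inverse
Laplace transform [4]. Scharf's calculation, however, treats the level number as
a continuous variable. The true number of states has steps of relative size
one. Later work on logarithmic corrections also drops the oscillating part [5],
and the exponential correction of [6] is obtained with Stirling's approximation.
So the question remains whether the unsmoothed count has a thermodynamics with
exponential accuracy. We show that it has, once the hole is counted together
with its radiation and the mode frequencies are generic, and we find the
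accuracy. The equilibrium of a hole with radiation is well known to leading
order [7]. For the radiation alone, exponentially small errors are classical for
integer frequencies (Hardy and Ramanujan), while for real frequencies Ingham's
theorem gives the leading asymptotics [8]; shell corrections to many-body level
densities are studied in [9]. We use the familiar fact that the modes of a free
gas acquire independent phases at late times (see e.g.\ [10]). That low moments
of a random product can give better than square root cancellation is known from
Harper's work on multiplicative functions [11]. To our knowledge the error
bounds (9), (12), (13) below and the exponent (11) are new.

We use Planck units with $k_B=1$. The hole has the levels
$$E_n=b\sqrt n\quad\hbox{with multiplicity }g^n,\qquad n=1,2,\ldots\eqno(1)$$
We assume $0<\log g<2\pi\sqrt3$, which covers all $g$ up to $5\cdot10^4$. Put
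$a=b^{-2}\log g$, $S=aE^2$ and $T_H(M)=1/(2aM)$. For $a=4\pi$ these are the
Bekenstein-Hawking entropy at mass $E$ and the Hawking temperature at mass $M$.
The logarithm of the number of states (1) up to energy $E$ is
$$S-\{E^2/b^2\}\log g+\log{g\over g-1}+\OO(e^{-S}),\eqno(2)$$
where $\{\cdot\}$ is the fractional part. The second term is missing in [1].

Now we add a free Bose field in a cavity of linear size $L$. Its frequencies
are $\lambda_j/L$, where the numbers $\lambda_j>0$ obey Weyl's law
$$W(\lambda)=\#\{j:\lambda_j\le\lambda\}=c_0\lambda^3+\OO(\lambda^2).\eqno(3)$$
Let $N(x)$ be the number of Fock states with energy at most $x/L$, and put
$$Z(s)=\prod_j{1\over1-e^{-s\lambda_j}},\qquad F={\pi^4c_0\over15},\qquad
\Sigma(x)=\min_{\sigma>0}\Bigl(\sigma x+{F\over\sigma^3}\Bigr)
={4\over3}(3F)^{1/4}x^{3/4}.\eqno(4)$$
$\Sigma$ is the Stefan-Boltzmann entropy. As in [7] the model consists of one
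hole at rest, whose energy is added to that of the radiation. The exact number
of states up to energy $E$ is then
$$\Omega(E)=\sum_{n\ge1}g^nN(x_n),\qquad x_n=L(E-b\sqrt n).\eqno(5)$$
The size of the cavity is measured by the parameter $v$ in
$$v={\Sigma(LE)\over S},\qquad f_v(y)=(1-y)^2+vy^{3/4},\qquad
\phi(v)=\max_{0\le y\le1}f_v(y).\eqno(6)$$
Here $Sf_v(y)$ is the leading entropy if the radiation has energy $yE$. The
function $\phi$ is strictly increasing and larger than 1. We have $\phi(v)>v$,
so that the hole dominates over pure radiation, precisely for
$$v<v_c=\max_{0\le y<1}{(1-y)^2\over1-y^{3/4}}\approx1.014.$$
Since $f_v'=0$ means $v={8\over3}y^{1/4}(1-y)$, the maximum is then attained at
a unique point $y_v<1/5$, in agreement with [7]. Throughout, $S\to\infty$ with
$v$ in a compact subset of $(0,v_c)$, so that $LE$ is of order $S^{4/3}$. The
number $\eps>0$ is arbitrarily small, and $c,C$ are positive constants.

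Kastrup's imaginary part (first paper of [3], eq.(23)) is
$$Z_i(\beta)={\sqrt\pi\,b\beta\over2(\log g)^{3/2}}\,e^{-\beta^2/4a}.\eqno(7)$$
From it we form the following integral along the real axis:
$$\Omega_K(E)={1\over\pi}\int_{aE}^\infty e^{\beta E}Z_i(\beta)\,Z(\beta/L)\,
{d\beta\over\beta}.\eqno(8)$$
We prove three statements about it. The first is that {\it for every spectrum
(3)}
$$\Omega=\Omega_K\bigl[1+\OO(S^{-1/3+\eps})\bigr],\qquad
\log\Omega=(\phi(v)+\oo(1))S.\eqno(9)$$

The other two concern generic spectra. Let $\lambda_j^0>0$ obey the two-term law
$W^0(\lambda)=c_0\lambda^3+c_1\lambda^2+\oo(\lambda^2)$. This holds, for
example, for a scalar field with Dirichlet conditions in a cube, or in a smooth
bounded domain whose periodic billiard orbits have measure zero [12]. Fix
$\delta>0$, as small as one likes, and put
$$\lambda_j=\lambda_j^0+\delta u_j,\eqno(10)$$
with $u_j$ independent and uniform in $[0,1]$. Then (3) holds uniformly in
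$u=(u_j)$. With $G(z)=|1-e^{-z}|^{-1}$ we define
$$\mu(p)={1\over2\pi}\int_0^{2\pi}G(p+i\varphi)\,d\varphi,\qquad
\theta^4=\kappa={45\over\pi^4}\int_0^\infty p^2\log\mu(p)\,dp.\eqno(11)$$
Here ${\pi\over2}\mu(p)$ is the complete elliptic integral of the first kind
with modulus $e^{-p}$. Schwarz's inequality gives
$\mu<(1-e^{-2p})^{-1/2}$, hence $\theta<1/2$. The series
$\log\mu={1\over4}e^{-2p}+{7\over64}e^{-4p}+{13\over192}e^{-6p}+\ldots$ gives
$\theta\approx0.419$. The second statement is that {\it for almost every $u$}
$$\Omega=\Omega_K+\OO\bigl(e^{(\chi(v)+\eps)S}\bigr),\qquad
\chi(v)=\max\{\phi(\theta v),v\}<\phi(v).\eqno(12)$$

Call a smooth function $\tilde\Omega(E,L)$ regular if
$|\d_E^k\tilde\Omega|\le C_ke^{CS}$ for all $k\ge0$, with $C$ independent of
$k$. This includes $\Omega_K$, and the exponentials of the usual entropy
formulas with logarithmic, power or exponential corrections. The third statement
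is that {\it for almost every $u$ the following holds. Given a regular
$\tilde\Omega$, $v_0\in(0,v_c)$ and $\eps>0$, there is for every large $E_0$ a
point $(E,L)$ with $|E/E_0-1|<\eps$, $|v-v_0|<\eps$ and}
$$|\Omega-\tilde\Omega|\ge e^{(\phi(\theta v)-\eps)S}.\eqno(13)$$
For $v\le1$ we have $\chi(v)=\phi(\theta v)$. So (12) is best possible, except
perhaps in the narrow range $1<v<v_c$.

\medskip
We begin with the smooth part of $N$. Let $s=\sigma+it$, $\sigma>0$. By (3),
$|W(\lambda)-c_0\lambda^3|\le C\lambda^2$ for all $\lambda>0$, so partial
integration gives $\sum_je^{-s\lambda_j}=6c_0s^{-3}+\OO(|s|\sigma^{-3})$.
Inserting this into $\log Z=\sum_ll^{-1}\sum_je^{-ls\lambda_j}$ we get
$$|\log Z(s)-Fs^{-3}|\le C|s|\sigma^{-3}.\eqno(14)$$
Since $\re s^{-3}<0$ for $\pi/6<|\arg s|<\pi/2$, there is a constant $t_0>0$ with
$$\log|Z(\sigma+it)|\le\kappa F\sigma^{-3}\qquad
(\sqrt3\sigma\le t\le t_0).\eqno(15)$$
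Moreover $Z(s)=\OO(e^{-c/|s|^3})$ as $s\to0$ in closed subsectors of this
angular range. Let $\Gamma$ be the positively oriented boundary of the sector
$|s|\le r$, $|\arg s|\le\alpha$, with $\pi/6<\alpha<\pi/2$, and define
$$N_0(z)={1\over2\pi i}\int_\Gamma Z(s)e^{sz}{ds\over s},\qquad
\Delta=N-N_0.\eqno(16)$$
$N_0$ is entire, real on the real axis, and independent of $r$ and $\alpha$ by
Cauchy's theorem. Choosing $\alpha=\pi/3$, $r=(3F/|z|)^{1/4}$ for large $|z|$ we
find for all derivatives
$$|N_0^{(k)}(z)|\le C_{k,\eps}\,e^{(1+\eps)\Sigma(|z|)},\qquad k\ge0.\eqno(17)$$
If $0<\varphi<\pi/3$ and $|\arg(-z)|\le\varphi$, the choice
$\alpha=\pi/2-\varphi$, $r=1$ makes $\re(sz)\le0$ on $\Gamma$. Hence
$$N_0(z)=\OO(1)\qquad\hbox{for }|\arg(-z)|\le\varphi<\pi/3.\eqno(18)$$

To estimate $\Delta$ we use the average
$(A_hf)(x)=h^{-1}\int_0^hf(x+\xi)\,d\xi$. Let $k\ge1$, $\sigma\le1$ and
$0<h\le1/\sigma$. As $N$ increases, $A_{-h}^kN\le N\le A_h^kN$. Laplace
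inversion gives
$$A_{\pm h}^kN(x)={1\over2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}
Z(s)e^{sx}\Bigl({e^{\pm hs}-1\over\pm hs}\Bigr)^k{ds\over s}.$$
$A_{\pm h}^kN_0$ is the same integral taken around the triangle with vertices
$0$ and $\sigma(1\pm i\sqrt3)$. In the difference the vertical side cancels, and
the two other sides contribute $\OO(e^{\sigma x})$. Therefore, for $x\ge0$,
$$|\Delta(x)|\le C_k\Bigl[h\max_{|\xi-x|\le kh}|N_0'(\xi)|
+e^{\sigma x}(1+J)\Bigr],\eqno(19)$$
where
$$J=\int_{\sqrt3\sigma}^\infty|Z(\sigma+it)|\min\{1,(ht)^{-k}\}{dt\over t}.$$

For an arbitrary spectrum (3) we put $\psi=\log Z$ and choose $\sigma$ by
$\psi'(\sigma)=-x$. By (14) and Cauchy's estimates, $\sigma\sim(3F/x)^{1/4}$,
$\psi''(\sigma)\sim12F\sigma^{-5}$, and $\psi'''=\OO(\sigma^{-6})$ on the
vertical side of the triangle. On this side
$|Z(\sigma+it)|\le Z(\sigma)e^{-ct^2/\sigma^5}$. This follows from Taylor's
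formula if $|t|/\sigma$ is small and from (14) otherwise. Gaussian integration
now gives
$$N_0(x)\sim{Z(\sigma)e^{\sigma x}\over\sigma\sqrt{2\pi\psi''(\sigma)}},\qquad
N_0'(\xi)=\OO(\sigma N_0(x))\quad\hbox{for }|\xi-x|\le k/\sigma.$$
In $J$ the range $t\le t_0$ is exponentially smaller than $Z(\sigma)$ by (15),
and the range $t\ge t_0$ gives $\OO(h^{-k}Z(\sigma))$. With $h=x^\eps$ and $k$
large, (19) becomes
$$\Delta(x)=\OO\bigl(x^{-1/4+\eps}N(x)\bigr),\qquad
\log N(x)\sim\Sigma(x).\eqno(20)$$

For the spectra (10) much more is true. We claim that as $\sigma\to0$,
uniformly in $t\ge\sqrt3\sigma$, the expectation over $u$ satisfies
$$\log\Ex|Z(\sigma+it)|=\sum_j\log\Ex\,G(s\lambda_j)
\le(\kappa+\oo(1))F\sigma^{-3}.\eqno(21)$$
By (15) we may assume $t\ge t_0$. Since
$|\log G(s\lambda_j)|\le-\log(1-e^{-\sigma\lambda_j^0})$, the modes with
$\sigma\lambda_j^0$ outside $[\eta,1/\eta]$ contribute an arbitrarily small
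multiple of $\sigma^{-3}$ if $\eta$ is small. We divide the others into blocks
$\ell<\lambda_j^0\le\ell+H$, with $H=\sigma^{-1/2}$. A block contains
$n_\ell\sim3c_0\ell^2H$ modes. The sum of their probability densities is
supported in $[\ell,\ell+H+\delta]$. By the two-term law it is at most
$\delta^{-1}[W^0(\lambda)-W^0(\lambda-\delta)]\sim3c_0\ell^2$. As
$\sigma H\to0$, it follows that
$${1\over n_\ell}\sum_{\rm block}\Ex\,G(s\lambda_j)\le{1+\oo(1)\over H}
\int_\ell^{\ell+H+\delta}G(\sigma\ell+it\lambda)\,d\lambda
=(1+\oo(1))\,\mu(\sigma\ell).$$
The last step uses that the period $2\pi/t\le2\pi/t_0$ of the integrand is
$\oo(H)$. By concavity of the logarithm, the block contributes at most
$n_\ell[\log\mu(\sigma\ell)+\oo(1)]$ to (21). The sum over the blocks is a
Riemann sum for $3c_0\sigma^{-3}\int p^2\log\mu\,dp$. Since $3c_0=45F/\pi^4$,
letting $\eta\to0$ proves (21).

Now take $\sigma=1/m$ with $m$ an integer, $k=1$ and $h=e^{-m^4}$. Then (21)
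gives $\Ex J\le Cm^4e^{(\kappa+\oo(1))Fm^3}$. By Markov's inequality and the
Borel-Cantelli lemma, almost surely $J\le e^{(\kappa+\eps)Fm^3}$ for all large
$m$. We insert this into (19) with $m=\lceil(x/3\kappa F)^{1/4}\rceil$. The
first term tends to zero by (17). In the second,
$x/m+\kappa Fm^3\sim\theta\Sigma(x)$. So for almost every $u$
$$|\Delta(x)|\le C_{u,\eps}\,e^{(\theta+\eps)\Sigma(x)},\qquad x\ge0.\eqno(22)$$
Independent many-body levels would give $1/2$ in place of $\theta$.

\medskip
Next we sum over the levels of the hole. Put $\nu_E=E^2/b^2$, and let $\nu_1$ be
the half-odd integer in $[\nu_E,\nu_E+1)$. The function
$\Psi(\nu)=g^\nu N_0(x_\nu)$ is analytic for $\re\nu>0$. The residue theorem
gives the Abel-Plana formula
$$\sum_{1\le n<\nu_1}\Psi(n)-\int_{1/2}^{\nu_1}\Psi(\nu)\,d\nu
=2\,\re\int{\Psi(\nu)\,d\nu\over e^{-2\pi i\nu}-1},\eqno(23)$$
where the last integral runs from $1/2$ to $\nu_1$ through the upper half-plane.
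By our assumption on $g$ there is $\varphi<\pi/3$ with
$\log g<2\pi\tan\varphi$. We deform the path into the two rays $1/2+i\xi$ and
$\nu_1+\xi e^{i\varphi}$, $\xi\ge0$. This is allowed because
$g^\nu e^{2\pi i\nu}$ decreases exponentially on and between them, whereas
$|N_0(x_\nu)|\le\exp\OO(|\nu|^{3/8})$ at fixed $E$ and $L$.

On the second ray $-x_\nu=Lb(\nu-\nu_E)/(\sqrt\nu+\sqrt{\nu_E})$ has its
argument in $[-\varphi/2,\varphi]$. By (18) this ray contributes $\OO(e^S)$. On
the first ray $x_\nu=LE(1-\zeta)$, where $\zeta=\sqrt{\nu/\nu_E}$ and
$|\arg\zeta|\le\pi/4$. Hence
$|1-\zeta|^{3/4}\le\max\{1,|\zeta|^{3/4}\}\le1+{3\over16}|\zeta|^2$, that is
$$\Sigma(|x_\nu|)\le vS+{\textstyle{3\over16}}\,v|\nu|\log g.$$
As ${3\over16}v\log g<\pi$, this ray contributes $\OO(e^{(v+\eps)S})$ by (17).
The end pieces $0\le\nu\le1/2$ and $\nu_E\le\nu\le\nu_1$ obey the same two
bounds. Going back from $N_0$ to $N$ we obtain
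$$\Omega=\Omega_c+\OO\bigl(D+e^{(\max\{1,v\}+\eps)S}\bigr),\qquad
D=\sum_{n\le\nu_E}g^n|\Delta(x_n)|+\int_0^{\nu_E}g^\nu|\Delta(x_\nu)|\,d\nu,
\eqno(24)$$
where, with $U$ running over the energies of the Fock states,
$$\Omega_c(E)=\int_0^{\nu_E}g^\nu N(x_\nu)\,d\nu
={1\over\log g}\sum_{U\le E}\bigl(e^{a(E-U)^2}-1\bigr).\eqno(25)$$

We compare this with (8). Inserting $Z(\beta/L)=\sum_Ue^{-\beta U}$ there, we
have
$$\Omega_K={1\over\log g}\sum_UB(E-U),\qquad
B(M)={e^{aM^2}\over\sqrt{4\pi a}}\int_{aE}^\infty e^{-(\beta-2aM)^2/4a}d\beta.$$
By the Gaussian tail estimate, $B(E-U)$ differs by at most $e^{3S/4-aEU}$ from
$e^{a(E-U)^2}$ if $U\le E/2$, and by at most the same amount from zero if
$U>E/2$. By (14) these errors add up to
$$e^{3S/4}Z(aE/L)=\exp\Bigl[\Bigl({3\over4}+{27\over256}v^4+\oo(1)\Bigr)S\Bigr]
=\OO(e^S).$$
For $y\ge1/2$ we have $f_v(y)\le\max\{1,v\}$. This is clear for $v\le2/3$, and
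for $v\ge2/3$ it follows from $y^{3/4}\le1-{3\over4}(1-y)$. Together with
$\log N\sim\Sigma$ this bounds the terms with $U>E/2$ in (25). The terms $-1$
contribute $\OO(N(LE))$. Thus
$$\Omega_K=\Omega_c+\OO\bigl(e^{(\max\{1,v\}+\eps)S}\bigr).\eqno(26)$$

If $x_\nu=yLE$, then $g^\nu e^{\theta\Sigma(x_\nu)}=e^{Sf_{\theta v}(y)}$. So
(22) gives $D=\OO(e^{(\phi(\theta v)+\eps)S})$, and (24), (26) prove (12). For an
arbitrary spectrum we use (20) instead. The sum (5) has $\OO(S)$ terms, which
gives the second formula in (9). Fix $y_1>0$ with $1+vy_1^{3/4}<\phi(v)$. The
part of $D$ with $y\le y_1$ is exponentially smaller than $\Omega$. In the
remaining part $x_\nu\ge cS^{4/3}$, so that it is
$\OO(S^{-1/3+\eps}(\Omega+\Omega_c))$. This proves (9).

\medskip
The lower bound (13) comes from rare revivals of $Z$ at exponentially late
times. Let again $\sigma=1/m$, and put $R=Fm^3$. We show that almost surely, for
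every $\eps>0$ and all large $m$, there is a $t$ with
$$t\ge ce^{\eps R},\qquad {|Z(\sigma+it)|\over|\sigma+it|}\ge
e^{(\kappa-2\eps)R}.\eqno(27)$$
It suffices to treat a fixed $\eps$. At the times $t_q=2\pi q/\delta$,
$q=1,2,\ldots$, the phases $t_q\lambda_j=t_q\lambda_j^0+2\pi qu_j$ are uniform
modulo $2\pi$ and independent for different $j$. We round them down to multiples
$\varphi_{jq}$ of $2\pi/m$ and put
$$X_q=\sum_{\lambda_j^0\le m^2}\log G(\sigma\lambda_j^0+i\varphi_{jq}).$$
This sum has $\OO(m^6)$ terms, $|X_q|\le Cm^3$, and the distribution of $X_q$
does not depend on $q$. The gradient of $\log G(z)$ is bounded by
$(e^{\re z}-1)^{-1}$, and $\sum_j(e^{\sigma\lambda_j^0}-1)^{-1}=\OO(m^3)$. The
omitted modes contribute $\oo(1)$. Consequently
$$\log|Z(\sigma+it_q)|=X_q+\OO(m^2),$$
$$\log\Ex\,e^{X_q}=\sum_j\log\mu(\sigma\lambda_j^0)+\OO(m^2)=(\kappa+\oo(1))R.$$
Dividing the range of $X_q$ into unit intervals, we find an integer
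$\xi=\OO(m^3)$ with
$$P=\Pb(X_q\ge\xi)\ge e^{(\kappa-\oo(1))R-\xi}.$$

Let $Q=e^{\eps R}/P$, and let $Y$ be the number of primes $q\in[Q,2Q]$ with
$X_q\ge\xi$. Since $\log Q=\OO(m^3)$, the prime number theorem gives
$\Ex Y\ge ce^{\eps R}/m^3$. For two different such primes write
$u_j=(l+\tau)/qq'$, with $l$ an integer and $0\le\tau<1$, and keep $\tau$ fixed.
By the Chinese remainder theorem, $qu_j$ and $q'u_j$ modulo 1 are then
independent, and uniform on $q'$ and $q$ equidistant points, respectively. So
each value of the pair $(\varphi_{jq},\varphi_{jq'})$ has probability at most
$m^{-2}(1+m/Q)^2$. Multiplying over $j$ we get
$$\Pb(X_q\ge\xi,\,X_{q'}\ge\xi)\le P^2\bigl[1+\OO(m^7e^{-\eps R})\bigr].$$
Chebyshev's inequality now gives $\Pb(Y=0)=\OO(m^7e^{-\eps R})$, which is
summable over $m$. Hence almost surely $Y>0$ for all large $m$. For a prime
counted by $Y$ we have $|Z(\sigma+it_q)|/t_q\ge Pe^{\xi-\eps R-\OO(m^2)}$, and
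(27) follows.

It remains to exclude that the contributions of different levels of the hole
cancel. Let $L_0$ and $S_0$ belong to $E_0$ and $v_0$. Put $y_0=y_{\theta v_0}$
and $x_*=y_0L_0E_0$, and let $E_{n_0}$ be the level nearest to $(1-y_0)E_0$.
Take $m=\lceil(x_*/3\kappa F)^{1/4}\rceil$ and $s=\sigma+it$ as in (27). Then $R$
is of order $S_0$, and
$$\sigma x_*\sim3\kappa R,\qquad\theta\Sigma(x_*)\sim4\kappa R.\eqno(28)$$
For small $\eta>0$ let $w(x)$ be a fixed smooth function of $x/x_*$ with values
in $[0,1]$, equal to 1 for $|x/x_*-1|\le\eta$ and to 0 for $|x/x_*-1|\ge2\eta$.
Let $\rho$ be a fixed smooth probability density with support in $[0,1]$. We
consider the functional
$$I[f]=\int\!\!\int f(E_{n_0}+x/L,\,L)\,\rho(L-L_0)\,w(x)\,e^{-sx}\,dx\,dL.
\eqno(29)$$
On its support $E/E_0$ and $v/v_0$ are $1+\OO(\eta)$.

In these variables $\Omega=\sum_ng^nN(x-Ld_n)$, with $d_n=E_n-E_{n_0}$. Only
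$\OO(S_0)$ terms occur, and $|d_n|\ge c/E_0$ for $n\ne n_0$. In such a term we
substitute $x=x'+Ld_n$ and integrate $k$ times by parts in $L$. The step function
$N(x')$ is not differentiated, and the term is at most $C_k(E_0/t)^ke^{CS_0}$,
with $C$ independent of $k$. Since $t$ is exponentially large, the sum of these
terms is $\oo(1)$ for large fixed $k$. Partial integration in $x$ shows in the
same way that $I[\tilde\Omega]$, $g^{n_0}\int N_0we^{-sx}dx$ and
$\int_0^\infty N_0e^{-sx}dx$ are $\oo(1)$; here we use regularity and (17).
Therefore
$$I[\Omega-\tilde\Omega]=g^{n_0}\int\Delta\,w\,e^{-sx}dx+\oo(1),\qquad
\int_0^\infty\Delta\,e^{-sx}dx={Z(s)\over s}+\oo(1).\eqno(30)$$
The function $4z^{3/4}-3z$ is strictly concave, with maximum 1 at $z=1$. So (22)
and (28), with $z=x/x_*$, give
$$\int_0^\infty|\Delta|(1-w)e^{-\sigma x}dx\le e^{(\kappa-c_\eta)R}$$
for some $c_\eta>0$ and all large $E_0$. If $\eps<\min\{\eta,c_\eta/3\}$ in (27),
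it follows from (30) that
$|I[\Omega-\tilde\Omega]|\ge{1\over2}g^{n_0}e^{(\kappa-2\eps)R}$. On the other
hand $|I[f]|\le x_*e^{-(1-2\eta)\sigma x_*}\sup|f|$, the supremum being taken over
the support in (29). Using (28) again we arrive at
$$\log\sup|\Omega-\tilde\Omega|\ge aE_{n_0}^2+\theta\Sigma(x_*)-\OO(\eta)S_0
=\bigl(\phi(\theta v_0)-\OO(\eta)\bigr)S_0.$$
Since $\eta$ is arbitrary, (13) is proved.

The restriction to almost every $u$ in (12) cannot be dropped. For the unit cube
with $u=0$, every $\lambda_j$ has the form $\pi\sqrt l$ with integer $l$. The
number of {\it different} values $LU\le x$ is then at most
$$\min_\sigma\,e^{\sigma x}\prod_{l\ge1}(1-e^{-\sigma\pi\sqrt l})^{-1}
=\exp\OO(x^{2/3}).$$
By (20) one of them has multiplicity $e^{(1-\oo(1))\Sigma(x)}$, and it must be
asymptotic to $x$. Taking $x=y_vLE$ and $E_n\sim(1-y_v)E$, we see that $\Omega$
has jumps of size $e^{(\phi(v)-\oo(1))S}$, whereas $\Omega_K$ is continuous.

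\medskip
We can now read off the temperature. Up to an exponentially small fraction, the
sum (25) comes from any fixed neighbourhood of $U/E=y_v$. Hence (9), (25) and
(26) give, for every spectrum (3) and $h=\OO(1/E)$,
$$\log{\Omega(E+h)\over\Omega(E)}={h\over T_H(M)}+\oo(1),\qquad
M=(1-y_v)E.\eqno(31)$$
For the bare hole no such relation holds, because of the fractional part in (2).

For generic spectra there is a statement without any power corrections. Consider
the shell $(E,E+h]$ with $h\le1$. The temperature $\Omega/\Omega'$ used in [1]
becomes, for a step function,
$$T={\int_E^{E+h}\Omega(E')\,dE'\over\Omega(E+h)-\Omega(E)}.\eqno(32)$$
Let $\Theta(E)=\sum_nT_H(E_n)g^nN(x_n)$. The extra factor $1/(2ab\sqrt\nu)$ is
analytic and bounded for $\re\nu\ge1/2$, and integrable at $0$. So the derivation
of (24) applies to $\Theta$ as well and gives
$$\Theta(E)={1\over\log g}\sum_{U\le E}\int_0^{E-U}e^{aM^2}dM
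+\OO\bigl(e^{(\chi+\eps)S}\bigr).$$
By (25) the main term differs from $\int_0^E\Omega_c(E')\,dE'$ by at most
$EN(LE)/\log g$. Hence $\Theta(E+h)-\Theta(E)$ equals the numerator of (32) up to
$\OO(e^{(\chi+\eps)S})$. This difference is the sum of $T_H(E_n)$ over all states
in the shell, and the numerator is at least $h\Omega(E)$. Writing
$\langle\cdot\rangle$ for the average over the shell, we get for almost every $u$
$$T=\langle T_H(E_n)\rangle\Bigl[1+\OO\bigl(h^{-1}e^{-(\gamma-\eps)S}\bigr)\Bigr],
\qquad\gamma=\phi(v)-\chi(v)>0.\eqno(33)$$
This holds for all widths $e^{-(\gamma-2\eps)S}\le h\le1$. The shell may thus be
exponentially thinner than the level spacing of the hole.

Finally, by (9) and (12) the entropy of the generic system is
$$\log\Omega=\log\Omega_K+\OO\bigl(e^{-(\gamma-\eps)S}\bigr).\eqno(34)$$
Its leading term is $aM^2+\Sigma(L(E-M))$ with $M=(1-y_v)E$. For $a=4\pi$ this is
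one quarter of the horizon area plus the entropy of the radiation. For $v\le1$
the exponent
$$\gamma=\phi(v)-\phi(\theta v)\eqno(35)$$
in (34) is exact, by (13). Since $v^4$ is proportional to the volume, the error
in the number of states is, to exponential accuracy, the number of states in a
cavity whose volume is smaller by the factor $\kappa\approx1/32$. An accuracy
$e^{-S}$ is not reached for any spectrum (3). Indeed, $\Omega$ jumps by at least
$g^n=e^S$ at $E=E_n$, while $\phi(v)<\phi(v_c)=v_c$. So no continuous formula has
an exponent larger than $v_c-1<0.015$.

Together with its radiation, the quantized black hole is therefore a
microcanonical equilibrium state without any smoothing, and the imaginary part of
the canonical partition function gives the right thermodynamics because its
Laplace integral (8) counts the states.

\vskip 1cm\noindent{\bf References}
\begin{enumerate}
\item[{[1]}] G.Scharf, Microcanonical quantum statistics of Schwarzschild black
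holes, gr-qc/9711020
\item[{[2]}] J.D.Bekenstein, Lett. Nuovo Cim. 11 (1974) 467; J.D.Bekenstein,
V.F.Mukhanov, Phys. Lett. B 360 (1995) 7
\item[{[3]}] H.A.Kastrup, gr-qc/9707009; gr-qc/9710032
\item[{[4]}] S.W.Hawking, in: General Relativity, an Einstein Centenary Survey,
eds. S.W.Hawking, W.Israel (Cambridge University Press 1979), ch. 15
\item[{[5]}] R.K.Bhaduri, M.N.Tran, S.Das, On the microcanonical entropy of a
black hole, gr-qc/0312023
\item[{[6]}] A.Chatterjee, A.Ghosh, Exponential corrections to black hole
entropy, arXiv:2007.15401
\item[{[7]}] S.W.Hawking, Phys. Rev. D 13 (1976) 191; G.W.Gibbons, M.J.Perry,
Proc. R. Soc. Lond. A 358 (1978) 467; D.N.Page, Gen. Rel. Grav. 13 (1981) 1117
\item[{[8]}] G.H.Hardy, S.Ramanujan, Proc. London Math. Soc. 17 (1918) 75;
A.E.Ingham, Ann. Math. 42 (1941) 1075
\item[{[9]}] P.Leboeuf, A.G.Monastra, A.Rela\~no, Fluctuations in the level
density of a Fermi gas, nucl-th/0411068
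\item[{[10]}] O.Martin, S.N.Majumdar, L.Foini, Airy distribution of the quenched
spectral form factor in non-interacting fermions, arXiv:2610.41393
\item[{[11]}] A.J.Harper, Forum Math. Pi 8 (2020) e1
\item[{[12]}] V.Ya.Ivrii, Funct. Anal. Appl. 14 (1980) 98
\end{enumerate}

\end{document}
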